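\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\lra}{\longrightarrow}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\riso}{\xrightarrow{\ \sim\ }}
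\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title[Rational points of regular models: a short proof]{A short proof of the
congruence of Berthelot, Esnault and R\"ulling for regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a regular scheme, proper and flat over a discrete valuation ring of mixed
characteristic with finite residue field $k$. Suppose that its generic fibre is
geometrically connected, and that the structure sheaf of this fibre has no higher
cohomology. Berthelot, Esnault and R\"ulling proved that $|X(k')| \equiv 1$ mod $|k'|$
for all finite extensions $k'/k$. We give a short proof of this congruence, and of the
vanishing theorem for Witt vector cohomology which underlies it. Their trace morphism is
replaced by a computation with the Chern character in rigid cohomology, and $p$-adic
Hodge theory is applied to a single semi-stable scheme instead of a simplicial one.
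\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and first reductions}\label{Intro}

Throughout, $R$ is a discrete valuation ring whose fraction field $K$ has characteristic
$0$, and whose residue field $k$ is perfect of characteristic $p > 0$. Our purpose is to
give a short proof of the following result.

\begin{thm}[{\cite[Th.~1.1]{BER12}}]\label{Main}
Suppose that $k$ is finite, and consider an $R$-scheme $X$ with these properties:
\begin{enumerate}
\item[a)] $X$ is regular, and is proper and flat over $R$;
\item[b)] the generic fibre $X_K$ is geometrically connected;
\item[c)] $H^q(X_K, \sO_{X_K})$ vanishes for every $q \geq 1$.
\end{enumerate}
Then, for every finite extension $k'/k$,
\begin{equation}\label{cong}
|X(k')| \equiv 1 \mod |k'|.
\end{equation}
\end{thm}

Congruences of this kind descend from the theorems of Chevalley-Warning and Ax-Katz on
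equations of small degree. Esnault \cite{Es06} had earlier obtained \eqref{cong} by
$\ell$-adic methods, with c) replaced by the hypothesis that the cohomology of the
generic fibre has coniveau $\geq 1$ in positive degrees. That hypothesis implies c), but
the converse is only conjectural, which is the reason for working $p$-adically.

\subsection{}\label{Slopes}
Set $W = W(k)$ and $K_0 = W[1/p]$. For a proper $k$-scheme $Z$, the rigid cohomology
group $H^q_{\rig}(Z)$ is an \emph{isocrystal}, that is, a finite dimensional
$K_0$-vector space with a bijective semi-linear Frobenius $\varphi$. A theorem of
Berthelot, Bloch and Esnault \cite[Th.~1.1]{BBE07} describes its part of slope $< 1$ by
a functorial isomorphism
\begin{equation}\label{bbe}
H^q_{\rig}(Z)^{<1} \riso H^q(Z, W\sO_{Z,\Q}),
\end{equation}
where $W\sO_{Z,\Q}$ is the sheaf of Witt vectors tensored with $\Q$. Both sides depend
only on $Z_{\mathrm{red}}$. This reduces Theorem \ref{Main} to the next statement, which
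concerns one degree at a time and holds for any perfect $k$.

\begin{thm}[{\cite[Th.~1.3]{BER12}}]\label{Vanish}
If $X$ is regular, proper and flat over $R$, and if $q$ is an integer for which
$H^q(X_K, \sO_{X_K}) = 0$, then $H^q(X_k, W\sO_{X_k,\Q}) = 0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}, assuming Theorem \ref{Vanish}]
Write $|k'| = p^a$. The trace formula of \'Etesse and Le Stum \cite{ELS93} reads
\[ |X(k')| = \sum_{q \geq 0} (-1)^q \Tr\bigl(\varphi^a \mid H^q_{\rig}(X_k)\bigr). \]
As $X_K$ is smooth and geometrically connected, $H^0(X,\sO_X)$ is a finite
$R$-subalgebra of $K$, hence equals $R$. By Zariski's connectedness theorem $X_k$ is
geometrically connected, so the term $q = 0$ is $1$. For $q \geq 1$, Theorem
\ref{Vanish} and \eqref{bbe} show that all slopes of $H^q_{\rig}(X_k)$ are $\geq 1$, so
that the eigenvalues of $\varphi^a$ are $p$-adically divisible by $p^a$. Hence
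$|X(k')| - 1$ lies in $\Z \cap p^aW = p^a\Z$.
\end{proof}

\subsection{}\label{Earlier}
To prove Theorem \ref{Vanish}, one may assume $R$ complete and choose a semi-stable
alteration $f : Y \to X$. Following \cite{BER12}, we show that the map
\begin{equation}\label{pullback}
f_k^* : H^q(X_k, W\sO_{X_k,\Q}) \lra H^q(Y_k, W\sO_{Y_k,\Q})
\end{equation}
is at the same time zero and injective. In \cite{BER12}, the first property is obtained
by building a truncated hypercovering of the generic fibre out of semi-stable schemes,
comparing its log crystalline and de Rham-Witt cohomologies, and applying the simplicial
form of Tsuji's comparison theorem. The second takes up Sections 3 to 8 and the Appendix
of that paper. It rests on a trace morphism for Witt vectors, constructed from
Grothendieck duality and the relative de Rham-Witt complex.

Ertl \cite{Er18} has proposed a shorter argument, which uses the $h$-sheafification of
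Hyodo-Kato theory and $h$-descent for Witt vector cohomology, and has no injectivity
step. In the arXiv version, which is the one we have consulted, it identifies the Witt
vector cohomology of the special fibre of \emph{any} reduced, proper and flat model with
an invariant of the generic fibre. The example of Section \ref{Example} shows that this
is not possible. (The difficulty is that the terms of the \v{C}ech nerve of a
semi-stable alteration need not be log smooth.) So the regularity of $X$ along $X_k$ has
to be used somewhere. Here it enters through the following theorem.

\begin{thm}\label{Inj}
Suppose that $R$ is complete and that $X$ is regular, proper and flat over $R$. For
every projective surjective morphism $f : Y \to X$ and every $q$, the map
\[ f_k^* : H^q_{\rig}(X_k) \lra H^q_{\rig}(Y_k) \]
is injective.
\end{thm}

For proper schemes this is more general than \cite[Th.~1.5]{BER12}, since it covers all
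slopes and puts no condition on $Y$. We do not reprove the non-proper case of that
auxiliary theorem, nor its integral refinements, which are not needed for Theorems
\ref{Main} and \ref{Vanish}.

\subsection{}\label{Outline}
We show in Section \ref{pHodge} that \eqref{pullback} is zero. Instead of looking for a
filtered module whose slope $< 1$ part vanishes altogether, we apply weak admissibility
to one subobject of the Hyodo-Kato cohomology of $Y$, namely the one generated by
$H^q_{\rig}(X_k)^{<1}$. The closest earlier work on this step is that of Chiarellotto
\cite{Ch99} and Wu \cite{Wu17} on specialization maps. For $k$ finite and $X_K$ smooth,
the step could also be deduced from \cite[Prop.~1.1 and Th.~1.1]{Wu17}. Our argument is
direct, and involves neither descent nor the logarithmic de Rham-Witt complex.

Theorem \ref{Inj} is proved in Section \ref{Injectivity}, from two formal properties of
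rigid cohomology recalled in Section \ref{Prelim}. If $Y \subset \PP^d_X$, the
regularity of $X$ gives $\sO_Y$ a Chern character, and this class vanishes outside
$Y_k$. It therefore kills all classes which vanish on $Y_k$, and the projective bundle
formula finishes the proof. The use of the Chern character of a resolution in place of a
cycle class is a classical idea (\cite{BFM75}, \cite{Iv76}). Theorem \ref{Inj} is also
what absolute purity for rational motives \cite[14.4]{CD19} leads one to expect, though
we make no use of that theory.

The deep results that we quote are \eqref{bbe}, the trace formula, de Jong's theorem,
and the theorems of Hyodo-Kato and Tsuji for one semi-stable scheme. The original proof
depends on all of them.

\medskip
\noindent\textbf{General conventions}

1) Schemes are separated. A morphism $Y \to X$ is called projective if it factors
through a closed immersion $Y \inj \PP^d_X$ for some $d$.

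2) For an $R$-scheme $X$ and $n \geq 1$, we set $X_n = X \otimes \Z/p^n\Z$. If $R$ is
complete, it is a finite $W$-algebra. Then $X_1$ is a $k$-scheme, and $X_k \inj X_1$ is
a nilpotent immersion.

3) Rigid cohomology is taken relative to $K_0$, and $H^*_{\rig} = \bigoplus_q
H^q_{\rig}$. By (log) crystalline cohomology over a $p$-adically complete ring $A$, we
mean the inverse limit of the groups relative to the rings $A/p^nA$, tensored with $\Q$.

\section{Application of $p$-adic Hodge theory}\label{pHodge}

The aim of this section is the following result, in which $X$ need not be regular. Until
\ref{ProofVanish} we assume that $R$ is complete. We denote by $K'$ a finite extension
of $K$, by $R'$ its ring of integers and by $k'$ its residue field, and we set $W' =
W(k')$, $K'_0 = W'[1/p]$.

\begin{thm}\label{Zero}
Let $X$ be proper and flat over $R$, with $H^q(X_K, \sO_{X_K}) = 0$. Let $Y$ be proper
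and semi-stable over $R'$. Then the map \eqref{pullback} is zero for every $R$-morphism
$f : Y \to X$.
\end{thm}

\subsection{}\label{Eval}
A crystalline cohomology class can be evaluated on a thickening. Let $Z$ be a proper
$k$-scheme, and let $Z \inj T_n$ be a compatible system of PD-thickenings over the rings
$W/p^nW$. Restriction to the objects $T_n$ of the crystalline sites gives a map
\[ \ev : H^q_{\crys}(Z/W) \lra \Q \otimes \varprojlim_n H^q(T_n, \sO_{T_n}). \]
The same definition applies to log schemes and to other PD-bases, and $\ev$ is
functorial in $Z$, the $T_n$ and the base. If $Z$ is embedded in a smooth formal scheme
$\sP$, and if the embedding extends compatibly to the $T_n$, then $\ev$ is obtained by
projecting the de Rham complex of the PD-envelope of $Z$ to its term of degree $0$, and
mapping that term to $\sO_{T_n}$. We need two cases.

\smallskip
a) $Z = X_1$ and $T_n = X_n$, for $X$ proper and flat over $R$. The target of $\ev$ is
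then $H^q(X_K, \sO_{X_K})$, by the theorem on formal functions.

b) $T_n = W_n(Z) := (|Z|, W_n\sO_Z)$, with its canonical divided powers
\cite[0, 1.4]{Il79}. The target is then $H^q(Z, W\sO_{Z,\Q})$, because the groups
$H^*(Z, W_n\sO_Z)$ have finite length.

\smallskip
We also need to recall how \eqref{bbe} is defined \cite[\S4]{BBE07}. For $Z \subset
\sP$ as above, the analytic functions on the tube of $Z$ map naturally to the completed
PD-envelope tensored with $\Q$ \cite[1.9]{Be97a}. Passing to de Rham complexes, and to
\v{C}ech complexes when $Z$ is only locally embedded, one gets a functorial $K_0$-linear
map
\[ c : H^q_{\rig}(Z) \lra H^q_{\crys}(Z/W), \]
which commutes with Frobenius. A lifting of Frobenius to $\sP$ provides morphisms
$W_n(Z) \to \sP$, and \eqref{bbe} is the restriction of $\ev \circ c$ to
$H^q_{\rig}(Z)^{<1}$, with $\ev$ as in b).

\subsection{}\label{HK}
Next we state what we use from $p$-adic Hodge theory. Fix a uniformizer $\varpi$ of
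$R'$. Let $S$ be the $p$-adically completed PD-envelope of the surjection $W'[t] \to
R'$, $t \mapsto \varpi$. It is a subring of $K'_0[[t]]$, stable under the semi-linear
Frobenius $\varphi$ given by $t \mapsto t^p$. We give $S$ the log structure defined by
$t$. We give $W'$ and $R'$ the log structures induced by $t \mapsto 0$ and $t \mapsto
\varpi$.

Let $Y$ be proper and semi-stable over $R'$, with special fibre $Y_s = Y \otimes_{R'}
k'$. This divisor defines a log structure on $Y$, hence on the $Y_n$ and on $Y_s$. The
two quotients of $S$ yield maps of log crystalline cohomology groups
\[ D := H^q_{\crys}(Y_s/W') \xleftarrow{\ \pr_0\ } \sD := H^q_{\crys}(Y_1/S)
\xrightarrow{\ \pr_\varpi\ } H^q_{\crys}(Y_1/R') = H^q_{\dR}(Y_K/K'). \]
The first one commutes with Frobenius. The space $D$ is an isocrystal over $K'_0$, whose
slopes are $\geq 0$ since it has a $\varphi$-stable lattice. It carries a linear
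operator $N$ with $N\varphi = p\varphi N$.

\smallskip
(i) (Hyodo-Kato \cite[\S5]{HK94}; see also \cite[4.4]{Ts99}.) \emph{The map $\pr_0$ has
a $K'_0$-linear section $s$ which commutes with $\varphi$ and induces an isomorphism $S
\otimes_{W'} D \riso \sD$. The map $\rho = \pr_\varpi \circ s$ induces an isomorphism
$K' \otimes_{K'_0} D \riso H^q_{\dR}(Y_K/K')$.}

\smallskip
(ii) (Tsuji \cite[Th.~0.2]{Ts99}, with \cite[5.4.2]{Fo94}.) \emph{For the Hodge
filtration transported by $\rho$, the module $D$ is weakly admissible. In particular, if
a subspace $D' \subset D$ is stable under $\varphi$ and $N$, then $t_H(D') \leq
t_N(D')$.} Here $t_N(D')$ is the sum of the slopes of $D'$, counted with multiplicities,
and $t_H(D') = \sum_i i \dim_{K'} \gr^i(K' \otimes_{K'_0} D')$ for the induced
filtration.

\smallskip
The two evaluation maps of \ref{Eval} have logarithmic counterparts. Evaluation on the
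thickenings $Y_1 \inj Y_n$ is the natural map $H^q_{\dR}(Y_K/K') \to H^q(Y_K,
\sO_{Y_K})$, whose kernel is $\Fil^1$. The Teichm\"uller lifting of the log structure
makes $W_n(Y_s)$ a log PD-thickening of $Y_s$ over $W'/p^nW'$ \cite[(3.1)]{HK94}, and
evaluation on these gives a map $D \to H^q(Y_s, W\sO_{Y_s,\Q})$.

The next lemma is Dwork's trick, in the form which also proves the uniqueness of $s$.

\begin{lem}\label{Dwork}
If $I \subset \sD$ is a subset with $\varphi(I) = I$, then $\pr_\varpi(x) =
\rho(\pr_0(x))$ for all $x \in I$.
\end{lem}

\begin{proof}
By \ref{HK} (i), we may view $\sD$ inside $K'_0[[t]] \otimes_{K'_0} D$, compatibly with
$\varphi$, and $\pr_0$ is then reduction mod $t$. The set $J = \{x - s(\pr_0(x)) : x \in
I\}$ is contained in $tK'_0[[t]] \otimes D$, and $\varphi(J) = J$. So $J = \varphi^n(J)
\subset t^{p^n}K'_0[[t]] \otimes D$ for all $n$, and every element of $J$ is zero.
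Applying $\pr_\varpi$ gives the claim.
\end{proof}

\subsection{}\label{ProofZero}\textit{Proof of Theorem \ref{Zero}.}
We give $X$ and $W$ the trivial log structures. The morphisms of thickenings $W_n(Y_s)
\to W_n(X_1)$ and $Y_n \to X_n$ induced by $f$ give the two commutative rectangles of
the diagram
\begin{equation}\label{diag}
\vcenter{\xymatrix@C=17pt{
H^q(X_1, W\sO_{\Q}) \ar[d]_{f^*} & & H^q_{\crys}(X_1/W) \ar[ll]_-{\ev} \ar[d]^{f^*}
\ar[rr]^-{\ev} & & H^q(X_K, \sO) \ar[d]^{f^*} \\
H^q(Y_s, W\sO_{\Q}) & D \ar[l]_-{\ev} & \sD \ar[l]_-{\pr_0} \ar[r]^-{\pr_\varpi} &
H^q_{\dR}(Y_K/K') \ar[r]^-{\ev} & H^q(Y_K, \sO).
}}
\end{equation}
Set $M = H^q_{\rig}(X_1)^{<1}$ and $I = f^*c(M) \subset \sD$, and let $D' \subset D$ be
the $K'_0$-span of $\pr_0(I)$. We claim that $D' = 0$.

On the one hand, $D'$ is a quotient of the isocrystal $K'_0 \otimes_{K_0} M$, so it is
stable under $\varphi$ and its slopes are $< 1$. The operator $N$ is a morphism of
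isocrystals from $(D, \varphi)$ to $(D, p\varphi)$, and the latter has slopes $\geq 1$.
Hence $N(D') = 0$, and \ref{HK} (ii) applies to $D'$.

On the other hand, $H^q(X_K, \sO) = 0$, so the right rectangle shows that
$\pr_\varpi(I) \subset \Fil^1$. Since $\varphi(M) = M$, Lemma \ref{Dwork} applies to
$I$, and it gives $\rho(D') \subset \Fil^1$. If $D'$ were non-zero, we would have
\[ t_N(D') < \dim D' \leq t_H(D'), \]
contrary to \ref{HK} (ii). This proves the claim.

Thus $\pr_0(I) = 0$. By \eqref{bbe}, $\ev \circ c$ maps $M$ onto $H^q(X_1, W\sO_{\Q})$,
so the left rectangle shows that the left vertical arrow of \eqref{diag} is zero. This
arrow is identified with \eqref{pullback}, because $X_k \inj X_1$ and $Y_s \inj Y_k$ are
nilpotent immersions. \hfill$\Box$

\subsection{}\label{ProofVanish}\textit{Proof of Theorem \ref{Vanish}, assuming Theorem
\ref{Inj}.}
Base change to the completion of $R$ preserves $X_k$ and the vanishing of $H^q(X_K,
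\sO_{X_K})$. It also preserves regularity, because all closed points lie on the special
fibre and their completed local rings do not change. So we may assume that $R$ is
complete. Treating each connected component separately, we may assume that $X$ is
integral.

By de Jong's theorem \cite[Th.~6.5]{dJ96}, there are a finite extension $K'/K$, a
projective semi-stable $R'$-scheme $Y$, and a surjective $R$-morphism $f : Y \to X$. As
$R'$ is finite over $R$, there is a closed immersion of $Y$ into some $\PP^d_R$.
Together with $f$, it defines a closed immersion $Y \inj \PP^d_X$, so $f$ is projective.
The map \eqref{pullback} is then injective by Theorem \ref{Inj} and \eqref{bbe}, and it
is zero by Theorem \ref{Zero}. Its source therefore vanishes. \hfill$\Box$

\section{Preliminaries on rigid cohomology}\label{Prelim}

We collect here the two properties of rigid cohomology used in the proof of Theorem
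\ref{Inj}. Neither requires smoothness.

\subsection{}\label{Chern}
For a scheme $Z$, let $\KK(Z)$ be the Grothendieck ring of vector bundles on $Z$.
Petrequin \cite{Pe03} has constructed Chern classes in rigid cohomology for vector
bundles on $k$-schemes of finite type.\footnote{The quasi-projective case would suffice
for us. The schemes which occur below are subschemes of regular schemes, so they have
ample families of line bundles. Such a scheme carries a torsor under a vector bundle
whose total space is affine \cite[Prop.~4.4]{We89}. Pulling back to this torsor does not
change rigid cohomology, by homotopy invariance and Mayer-Vietoris, and Chern classes
can be computed there.} They are functorial, $c_1$ is additive on line bundles, and the
Whitney and projective bundle formulas hold. In terms of the Chern character, this gives
the following.

\smallskip
(i) \emph{There is a ring homomorphism $\ch : \KK(Z) \to \bigoplus_i H^{2i}_{\rig}(Z)$,
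compatible with pull-backs. Its component of degree $0$ is the rank, and it sends a line
bundle $L$ to $\exp(c_1(L))$.}

\smallskip
(ii) \emph{If $h = c_1(\sO(1))$, then $h^{d+1} = 0$ in $H^*_{\rig}(\PP^d_Z)$, and $1, h,
\ldots, h^d$ form a basis of $H^*_{\rig}(\PP^d_Z)$ over $H^*_{\rig}(Z)$.}

\smallskip
By Vandermonde's determinant, the classes $\ch(\sO(i)) = \exp(ih)$ for $0 \leq i \leq d$
form another basis.

The second property is a consequence of Berthelot's cup product with supports
\cite[\S2]{Be97b}. We include the proof.

\begin{lem}\label{Supports}
Let $P$ be a proper $k$-scheme, $Z \subset P$ a closed subscheme, and $U = P \setminus
Z$. If $a, b \in H^*_{\rig}(P)$ are such that $a$ restricts to $0$ in $H^*_{\rig}(Z)$
and $b$ restricts to $0$ in $H^*_{\rig}(U)$, then $ab = 0$.
\end{lem}

\begin{proof}
Suppose first that $P$ is a closed subscheme of a smooth formal $W$-scheme. Let $T =
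\tube{P}$ be its tube, $\Omega$ the de Rham complex of $T$, and $\iota : \tube{Z} \inj
T$ the inclusion. Recall that a strict neighbourhood of $\tube{U}$ is an admissible open
subset $V \subset T$ such that $V$ and $\tube{Z}$ form an admissible covering of $T$.
The rigid cohomology groups of $P$, $Z$ and $U$ are the hypercohomology groups on $T$ of
\[ \Omega, \qquad \iota_*\iota^{-1}\Omega, \qquad
j^\dagger\Omega = \varinjlim_V\, j_{V*}j_V^{-1}\Omega, \]
where $j_V : V \inj T$ runs through the strict neighbourhoods. (For $Z$, this uses the
vanishing of the higher direct images of coherent sheaves under $\iota$.) Moreover,
$\Omega \to j^\dagger\Omega$ is an epimorphism of sheaves. For these facts, see
\cite[Ch.~5 and 6]{LS07}.

Let $\sN$ be the kernel of $\Omega \to j^\dagger\Omega$. By hypothesis, $b$ lifts to a
class $\tilde{b} \in H^*(T, \sN)$. Locally, a section $\beta$ of $\sN$ vanishes on some
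strict neighbourhood $V$. If $\alpha$ is a local section of $\iota_*\iota^{-1}\Omega$,
the form $\alpha \wedge \beta$ on $\tube{Z}$ therefore glues with the zero form on $V$
to give a section of $\sN$. So the exterior product factors through morphisms of
complexes
\[ \Omega \otimes_{K_0} \sN \lra \iota_*\iota^{-1}\Omega \otimes_{K_0} \sN \lra \sN. \]
It follows that $a\tilde{b}$ depends only on the image of $a$ in $H^*_{\rig}(Z)$. Hence
$a\tilde{b} = 0$, and its image $ab$ is zero.

In general, one covers $P$ by finitely many affine open subsets, each embedded in a
smooth formal scheme. The three cohomologies are then defined by the same three
complexes on the simplicial space formed by the tubes of the finite intersections. The
above factorization is compatible with the simplicial structure, and the argument is
unchanged.
\end{proof}

\section{Proof of the injectivity theorem for rigid cohomology}\label{Injectivity}

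\subsection{}\label{ProofInj}\textit{Proof of Theorem \ref{Inj}.}
We may assume that $X$ is connected, hence integral, with generic point $\eta$. Embed
$Y$ in $P = \PP^d_X$, and let $\pi : P \to X$ be the projection. The scheme $P$ is
noetherian, separated and regular, so $\sO_Y$ has a finite resolution $\sE_\bullet$ by
vector bundles on $P$ \cite[II, 2.2]{SGA6}. Set
\[ e = \sum_m (-1)^m [\sE_m] \in \KK(P). \]
By the projective bundle theorem \cite[VI, Th.~1.1]{SGA6}, the classes $[\sO(i)]$ for $0
\leq i \leq d$ generate $\KK(P)$ over $\KK(X)$. So we can write
\begin{equation}\label{expand}
e = \sum_{i=0}^d \pi^*(e_i)\,[\sO(i)], \qquad e_i \in \KK(X).
\end{equation}
Let $r_i \in \Z$ be the rank of $e_i$, which is constant on $X$. Restricting
\eqref{expand} to $\PP^d_\eta$, we find that the Hilbert polynomial of $Y_\eta$ is
$\sum_i r_i \binom{n+i+d}{d}$. Since $f$ is surjective, $Y_\eta$ is not empty and this
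polynomial is not zero. We fix an index $l$ such that $r_l \neq 0$.

We now pass to the special fibre, and set $b = \ch(e|_{P_k}) \in H^*_{\rig}(P_k)$. On $P
\setminus Y$, the complex $\sE_\bullet$ is a bounded exact complex of vector bundles. It
is thus locally split, and it remains exact on $P_k \setminus Y_k$. By \ref{Chern} (i),
$b$ restricts to $0$ on $P_k \setminus Y_k$.

Let $x \in H^q_{\rig}(X_k)$ be such that $f_k^*(x) = 0$. This means that $\pi_k^*(x)$
restricts to $0$ on $Y_k$. Lemma \ref{Supports} and \eqref{expand} give
\[ 0 = \pi_k^*(x)\,b = \sum_{i=0}^d \pi_k^*\bigl(x \ch(e_i|_{X_k})\bigr) \ch(\sO(i)). \]
As the classes $\ch(\sO(i))$ form a basis over $H^*_{\rig}(X_k)$, we get $x
\ch(e_l|_{X_k}) = 0$. The component of degree $q$ of this relation is $r_l\,x = 0$.
Hence $x = 0$. \hfill$\Box$

\medskip
Theorems \ref{Vanish} and \ref{Main} are now proved.

\section{An example}\label{Example}

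The essential use of the regularity of $X$ was to resolve $\sO_Y$ in \ref{ProofInj}. The
familiar degeneration of a twisted cubic to a nodal plane cubic (cf.~\cite[III,
9.8.4]{Ha77}) shows that this hypothesis cannot be dropped, even if $X$ is integral and
$X_K$ is smooth.

\subsection{}
Let $\varpi$ now be a uniformizer of $R$. Let $X \subset \PP^3_R$ be the image, with its
reduced structure, of the morphism $\PP^1_R \to \PP^3_R$ given by
\[ (x : z) \longmapsto \bigl(z^3 : \varpi x z^2 : x(x-z)z : x^2(x-z)\bigr). \]
Then $X$ is integral, projective and flat over $R$. The four cubic forms are linearly
independent over $K$, so $X_K \simeq \PP^1_K$, and conditions b) and c) of Theorem
\ref{Main} hold.

The reduced special fibre $C$ is the image of $\PP^1_k$. It is the plane cubic with
affine equation $v(v-u) = u^3$, and its normalization $\nu : \PP^1_k \to C$ identifies
the points $0$ and $1$. If $k$ is finite, we get $|X(k')| = |k'|$, so \eqref{cong}
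fails. For any $k$, there is an exact sequence
\[ 0 \lra W\sO_C \lra \nu_*W\sO_{\PP^1_k} \lra W \lra 0, \]
with $W$ placed at the node, and it gives $H^1(X_k, W\sO_{X_k,\Q}) \simeq K_0$. So the
conclusion of Theorem \ref{Vanish} fails for $X$, as does that of Theorem \ref{Inj} for
$\PP^1_R \to X$. In particular, $X$ and $\PP^1_R$ are two models of $\PP^1_K$ whose
special fibres have different Witt vector cohomology, as announced in \ref{Earlier}.

\end{document}
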